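\documentclass{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Xhat}{\hat{X}}
\newcommand{\Phat}{\hat{P}}
\newcommand{\vhat}{\hat{v}}
\newcommand{\lambdahat}{\hat{\lambda}}
\newcommand{\lambdatilde}{\tilde{\lambda}}
\newcommand{\err}[1]{\|#1\|_{2,\infty}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the uniform error bound\\ for PCA matrix denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Principal component analysis (PCA) is routinely used to remove noise from data of low intrinsic dimension. Tong, Wang and Wang proved that, under a spectral gap condition, it does so for all $n$ data points at once. In their canonical setting, every point is recovered to within $O(\sigma\log n)$, where $\sigma$ is the noise level. We give a short, elementary proof of their theorem in its general form. Because PCA is a least-squares fit, the effect of deleting a data point is controlled by the norm of its \emph{denoised} version. The error of that point therefore appears on both sides of a linear inequality, and solving it finishes the proof. The only perturbation result used is Weyl's inequality. The argument also improves $\log n$ to $\sqrt{\log n}$, gives explicit constants for every rank, and allows the coordinates of each noise vector to be dependent.
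\end{abstract}

\section{Introduction}\label{sec:intro}
High-dimensional measurements often have few degrees of freedom, while the noise in them occupies every coordinate. A small error per coordinate can then be enough to hide the geometry of a data set.

Suppose we observe $Z_i=X_i+\xi_i\in\reals^d$ for $i\in[n]$. The clean points $X_i$ span an unknown subspace of dimension $r$, and the $\xi_i$ are independent noise vectors whose coordinates have size $\sigma$. If $\|X_i\|\leq 1$, the signal-to-noise ratio of one observation is at most $1/(\sigma^2d)$. For large $d$, one has to pool the observations and denoise them before using any method based on distances.

\subsection{Denoising by PCA}
Let $Z$, $X$ and $E$ be the $n\times d$ matrices with rows $Z_i^T$, $X_i^T$ and $\xi_i^T$. Let $\vhat_1,\ldots,\vhat_d$ be orthonormal eigenvectors of $Z^TZ$, with eigenvalues $\lambdahat_1^2\geq\cdots\geq\lambdahat_d^2$. The PCA projection and the denoised points are
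\begin{equation}\label{eqn:pca}
\Phat=\sum_{k\leq r}\vhat_k\vhat_k^T,\qquad \Xhat_i=\Phat Z_i,\quad i\in[n].
\end{equation}
Equivalently, $\Phat$ maximizes $\sum_j\|QZ_j\|^2$ over all orthogonal projections $Q$ of rank $r$. Our proof is built on this least-squares description.

\subsection{Main interest and contribution}
The quantity of interest is the uniform error $\err{\Xhat-X}=\max_i\|\Xhat_i-X_i\|$. The main theorem of \citet[Theorem 1]{tww} bounds it for general $n$, $d$ and $\sigma$. When $d\asymp n$ and $\lambda_r(X)\asymp\sqrt n$, their bound is $O(\sigma\log n)$. The difficulty is that $\Phat$ depends on the noise vector $\xi_i$ to which it is applied. We show that a few lines suffice to handle this dependence.
\begin{enumerate}
\item In Section \ref{sec:unif}, Theorem \ref{thm:main} gives a two-term bound on the error of every data point. Corollary \ref{cor:tww} deduces all three estimates of \citet{tww} under their original assumptions.
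\item In Section \ref{sec:loo}, Proposition \ref{prop:loo} shows that deleting $Z_i$ moves the principal subspace by at most $\|\Xhat_i\|/(\lambdahat_r^2-\lambdahat_{r+1}^2)^{1/2}$. Its proof compares two sums of squares.
\end{enumerate}
The only probabilistic input is the textbook net bound for the norm of a sub-Gaussian matrix, whose proof is included in Appendix \ref{sec:noise}.

\subsection{Related literature}

\subsubsection{Comparing with leave-one-out analyses of PCA}
To break the dependence, it is standard to compare $\Phat$ with the projection $Q_i$ computed without the $i$-th observation. Absorbing an error term into the left-hand side is also familiar in that setting; see \citet{zhong2018}, \citet{abbe2020} and \citet{chen2021}. We use both ideas. In those works, the two subspaces are compared through the $\sin\Theta$ theorems of \citet{daviskahan} and \citet{wedin}.

The closest result to Proposition \ref{prop:loo} is Theorem 2.1 of \citet{zhangzhou}. Write $\lambdatilde_k$ for the singular values of $Z$ with row $i$ deleted. Their theorem gives
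\[
\|\Phat-Q_i\|_F\leq\frac{4\sqrt2}{\rho}\,\frac{\|Q_iZ_i\|}{\lambdatilde_r},
\qquad\text{provided }\rho:=\frac{\lambdatilde_r-\lambdatilde_{r+1}}{\|(I-Q_i)Z_i\|}>2.
\]
They use it to replace $\Phat\xi_i$ by $Q_i\xi_i$ in mixture models. The insight that only an $r$-dimensional projection of the deleted point matters is thus already in their work. Their bound is sharper than ours for large $\rho$, but the factor $1/\rho$ is not needed for uniform denoising. By giving it up, and by putting $\Phat Z_i$ in place of $Q_iZ_i$, we get an inequality that needs no gap hypothesis and follows directly from optimality. We never estimate a singular value of the reduced matrix or the residual $(I-Q_i)Z_i$.

The calculation behind Proposition \ref{prop:loo} is the curvature lemma of \citet[Lemma 4.2]{vulei}, developed for sparse PCA. The proposition is an instance of their variational principle (Corollary 4.1 there), and we prove it in full. Comparing the optimizers of two objectives that differ in one sample is the usual argument of algorithmic stability \citep{bousquet}, which \citet{gonen} applied to the excess risk of PCA. What we add is the observation that, if the curvature is taken at the \emph{full} sample, this comparison is bounded by $\|\Xhat_i\|^2$ and so closes the row-wise estimate. We are not aware of an earlier proof along these lines.

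\subsubsection{Comparing with matrix denoising literature}
\citet{tww} split the error into a projected noise term and a lost signal term, and so do we. For the signal term they use two versions of the Davis--Kahan bound. For the noise term they first prove a leave-one-out estimate, separately for small and large noise, the latter by solving a block eigenvector system. They then expand the eigenvector equation against $\xi_i$ and apply the Hanson--Wright inequality to $\|\sum_{j\neq i}Z_jZ_j^T\xi_i\|$. None of these steps is needed below. For the signal term we use the well-known inequality $\|X(I-\Phat)\|\leq2\|E\|$; see, for example, \citet{zcw}.

More recent row-wise analyses pursue finer conclusions or other models with heavier tools. \citet{wang} treats weighted singular vectors under Gaussian noise. \citet{mehrotra} bound the row-wise error of low-rank approximations by contour expansions, with applications to incoherent matrices with missing entries. \citet{chakraborty} combine a projector expansion with leave-one-out estimates to expand the scores in factor models with Gaussian noise.

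\subsection{Notations}
We write $[n]=\{1,\ldots,n\}$. The Euclidean and operator norms are both $\|\cdot\|$, and $\|\cdot\|_F$ is the Frobenius norm. The singular values of $A$ are $\lambda_1(A)\geq\lambda_2(A)\geq\cdots$, continued by zeros. We abbreviate $\lambda_r=\lambda_r(X)$ and $\lambdahat_k=\lambda_k(Z)$. Weyl's inequality states that $|\lambda_k(A+B)-\lambda_k(A)|\leq\|B\|$ for all $k$ \citep{stewart}. The matrix $X$ is deterministic; if it is random and independent of $E$, one conditions on it.

A random vector $\xi\in\reals^d$ is \emph{$\tau$-sub-Gaussian} if
\[
\E\exp(a^T\xi)\leq\exp(\tau^2\|a\|^2/2)\quad\text{for all }a\in\reals^d.
\]
For $\mathcal N(0,\sigma^2I_d)$ this holds with $\tau=\sigma$. A scalar $\zeta$ is sub-Gaussian$(0,\sigma^2,K)$ if it has mean $0$ and variance $\sigma^2$, and $(\E|\zeta/\sigma|^p)^{1/p}\leq K\sqrt p$ for all $p\geq1$.\footnote{The definition printed in \citet{tww} omits the factor $\sqrt p$. That condition is more restrictive, so it is covered as well.} In that case $\E e^{t\zeta}\leq\exp(C_0^2K^2\sigma^2t^2/2)$ for all real $t$, where $C_0$ is an absolute constant \citep[Lemma 5.5]{vershynin}. Hence a vector with independent entries of this kind is $C_0K\sigma$-sub-Gaussian.

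\section{Error bounds for PCA denoising}

\subsection{The uniform bound}\label{sec:unif}
We first state the bound in the form that the proof produces.

\begin{thm}\label{thm:main}
Let $n\geq3$, let $X\in\reals^{n\times d}$ have rank $r\geq1$, and let $\xi_1,\ldots,\xi_n$ be independent and $\tau$-sub-Gaussian. If $\lambda_r\geq24\tau\sqrt{n+d}$, then with probability at least $1-1/n$,
\begin{equation}\label{eqn:main}
\|\Xhat_i-X_i\|\leq12\tau\sqrt{r+\log n}+\frac{48\tau\sqrt{n+d}}{\lambda_r}\,\|X_i\|\qquad\text{for all }i\in[n].
\end{equation}
\end{thm}

The first term is the noise that would remain even if the clean subspace were known. The second is the cost of estimating that subspace. The factor $\sqrt{\log n}$ cannot be lowered: for fixed $d=r$ and Gaussian noise, $\Xhat=Z$ and the uniform error $\max_i\|\xi_i\|$ has order $\sigma\sqrt{\log n}$.

Theorem \ref{thm:main} contains the result we set out to prove.

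\begin{cor}[{\citealp[Theorem 1]{tww}}]\label{cor:tww}
Let $X$ have rank $r$ and $\max_i\|X_i\|\leq1$. Let the entries of $E$ be independent and sub-Gaussian$(0,\sigma^2,K)$, with $\sigma\leq1$. There exist $n_0$, $C_1(K)$ and $C_2(K,r)$ with the following property. Whenever $n>n_0$ and $\lambda_r>1+C_1\sigma(\sqrt n+\sqrt d)$, the statements below hold with probability $1-O(1/n)$.
\begin{enumerate}
\item[(i)] In general,
\begin{align*}
\err{\Xhat-X}&\leq C_2\min\left\{\frac{\sigma(\sqrt n+\sqrt d)}{\lambda_r}+\frac{n\sigma\sqrt{\log n}}{\lambda_r^2},\ \frac{\sigma(\sqrt{nd}+n\sqrt{\log n})}{\lambda_r^2}\right\}\\
&\quad+\frac{C_2\sigma\sqrt{\log n}}{\lambda_r^4}\bigl(n+\sigma^2(n+d)\sqrt n\bigr)\bigl(1+\sigma\sqrt{\log n}\bigr)\bigl(1+\sigma(\sqrt d+\sqrt{\log n})\bigr).
\end{align*}
\item[(ii)] If $\lambda_r\geq c_X\sqrt n$ for a constant $c_X>0$, then, with $C_2$ depending also on $c_X$,
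\[
\err{\Xhat-X}\leq
\begin{cases}
C_2\sigma\Bigl(\sqrt{\frac dn}\bigl(1+\frac dn\sigma^3\sqrt{\log n}+\frac dn\sigma^4\log n\bigr)+\sqrt{\log n}\Bigr),&d\gtrsim n,\\[4pt]
C_2\sigma\sqrt{\log n}\Bigl(1+\sigma^4\sqrt{\frac{d\log n}{n}}\Bigr),&d\lesssim n.
\end{cases}
\]
\item[(iii)] If moreover $c_d=d/n$ and $\sigma$ are constants, then $\err{\Xhat-X}\leq C_2\sigma\log n$, with $C_2$ allowed to depend on them.
\end{enumerate}
\end{cor}

Before giving the proofs, we explain the plan. The leave-one-out projection $Q_i$ has rank $r$ and is independent of $\xi_i$, so $Q_i\xi_i$ is small. Passing from $Q_i$ to $\Phat$ costs $\|\Phat(I-Q_i)\|\,\|\xi_i\|$. Measuring the deleted row by its full length would give $\|\Phat(I-Q_i)\|\lesssim\|Z_i\|/\lambda_r$, which is too weak because $\|Z_i\|$ grows like $\sigma\sqrt d$. Proposition \ref{prop:loo} below replaces $Z_i$ by $\Xhat_i$, whose length exceeds $\|X_i\|$ by at most the error we want to bound.

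\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Q_i$ maximize $\sum_{j\neq i}\|QZ_j\|^2$ over the orthogonal projections $Q$ of rank $r$. Break ties by a measurable rule that uses only the rows $j\neq i$, so that $Q_i$ is independent of $\xi_i$. Put $\epsilon=6\tau\sqrt{n+d}$, and note that $\epsilon\leq\lambda_r/4$. By the net bound (Lemma \ref{lem:noise}), with probability at least $1-1/n$,
\begin{equation}\label{eqn:event}
\|E\|\leq6\tau\sqrt{n+d},\qquad\max_{i\in[n]}\|Q_i\xi_i\|\leq6\tau\sqrt{r+\log n}.
\end{equation}
We work on this event, and the rest of the proof is deterministic. Weyl's inequality gives
\begin{equation}\label{eqn:weyl}
\lambdahat_{r+1}\leq\epsilon,\qquad
\lambdahat_r^2-\lambdahat_{r+1}^2\geq(\lambda_r-\epsilon)^2-\epsilon^2\geq\lambda_r^2/4.
\end{equation}
Fix $i$ and split its error as
\begin{equation}\label{eqn:decomp}
\delta:=\|\Xhat_i-X_i\|\leq\underbrace{\|\Phat\xi_i\|}_{(a)}+\underbrace{\|(I-\Phat)X_i\|}_{(b)}.
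\end{equation}

\textbf{Part (b).} Since $X_i$ lies in the row space of $X$, we have $X_i=X^Th$ for some $h$ with $\|h\|\leq\|X_i\|/\lambda_r$. Also $X=Z-E$ and $\|(I-\Phat)Z^T\|=\lambdahat_{r+1}$. Hence
\[
\|(I-\Phat)X_i\|\leq(\lambdahat_{r+1}+\|E\|)\,\|h\|\leq\frac{2\epsilon}{\lambda_r}\|X_i\|.
\]

\textbf{Part (a).} Proposition \ref{prop:loo} and \eqref{eqn:weyl} give $\|\Phat(I-Q_i)\|\leq2\|\Xhat_i\|/\lambda_r$. Since $\|\xi_i\|\leq\|E\|\leq\epsilon$ and $\|\Xhat_i\|\leq\|X_i\|+\delta$,
\[
\|\Phat\xi_i\|\leq\|Q_i\xi_i\|+\|\Phat(I-Q_i)\|\,\|\xi_i\|
\leq\|Q_i\xi_i\|+\frac{2\epsilon}{\lambda_r}\bigl(\|X_i\|+\delta\bigr).
\]

\textbf{Conclusion.} Insert both parts in \eqref{eqn:decomp}. The coefficient of $\delta$ on the right is $2\epsilon/\lambda_r\leq1/2$, so
\[
\delta\leq2\|Q_i\xi_i\|+\frac{8\epsilon}{\lambda_r}\|X_i\|.
\]
Together with \eqref{eqn:event}, this is \eqref{eqn:main}.
\end{proof}

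\begin{proof}[Proof of Corollary \ref{cor:tww}]
Take $n_0=2$ and $C_1=24C_0K$, and apply Theorem \ref{thm:main} with $\tau=C_0K\sigma$. As $r+\log n\leq2r\log n$, we get
\[
\err{\Xhat-X}\leq48C_0K\sqrt r\,\sigma B,\qquad B:=\sqrt{\log n}+\frac{\sqrt n+\sqrt d}{\lambda_r}.
\]
Because $\lambda_r^2\leq\|X\|_F^2\leq n$,
\[
B\leq\frac{\sqrt n+\sqrt d}{\lambda_r}+\frac{n\sqrt{\log n}}{\lambda_r^2}\leq\frac{2(\sqrt{nd}+n\sqrt{\log n})}{\lambda_r^2}.
\]
This proves (i), even without its second line. If $\lambda_r\geq c_X\sqrt n$, then $B\leq(1+c_X^{-1})(\sqrt{\log n}+\sqrt{d/n})$, which gives the first case of (ii). If in addition $d\lesssim n$, then $B\lesssim\sqrt{\log n}$. This gives the second case of (ii), and it gives (iii) with $\sqrt{\log n}$ in place of $\log n$.
\end{proof}

\subsection{Leave-one-out perturbation by least squares}\label{sec:loo}
It remains to compare $\Phat$ with $Q_i$. On the rows $j\neq i$, the projection $Q_i$ fits at least as well as $\Phat$. On the full sample, it can therefore fall behind $\Phat$ by no more than the contribution of row $i$. A projection that is nearly optimal must be close to $\Phat$, and the next proposition makes this quantitative.

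\begin{prop}\label{prop:loo}
Let $Z\in\reals^{n\times d}$ be any matrix, let $r\in[d]$, and define $\Phat$ and $\Xhat_i$ by \eqref{eqn:pca}. If $Q_i$ maximizes $\sum_{j\neq i}\|QZ_j\|^2$ over the orthogonal projections $Q$ of rank $r$, then
\[
(\lambdahat_r^2-\lambdahat_{r+1}^2)\,\|\Phat(I-Q_i)\|_F^2\leq\|\Xhat_i\|^2.
\]
\end{prop}

\begin{proof}
The numbers $q_k=\|Q_i\vhat_k\|^2$, $k\in[d]$, lie in $[0,1]$ and sum to $\tr Q_i=r$. Thus $\|\Phat(I-Q_i)\|_F^2=\sum_{k\leq r}(1-q_k)=\sum_{k>r}q_k$, and
\begin{align*}
(\lambdahat_r^2-\lambdahat_{r+1}^2)\,\|\Phat(I-Q_i)\|_F^2
&\leq\sum_{k\leq r}\lambdahat_k^2(1-q_k)-\sum_{k>r}\lambdahat_k^2q_k\\
&=\sum_{j=1}^n\bigl(\|\Phat Z_j\|^2-\|Q_iZ_j\|^2\bigr)\ \leq\ \|\Phat Z_i\|^2.
\end{align*}
The equality holds because both sides equal $\tr\bigl(Z^TZ(\Phat-Q_i)\bigr)$. The last step holds because, by the choice of $Q_i$, the terms with $j\neq i$ have a nonpositive sum.
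\end{proof}

\appendix

\section{Verification of the noise bounds}\label{sec:noise}
Both inequalities in \eqref{eqn:event} follow from the same standard argument.

\begin{lemma}\label{lem:noise}
Let $n\geq3$ and let $\xi_1,\ldots,\xi_n$ be independent and $\tau$-sub-Gaussian. For each $i$, let $Q_i$ be an orthogonal projection of rank $r\geq1$ that is independent of $\xi_i$. Then \eqref{eqn:event} holds with probability at least $1-1/n$.
\end{lemma}

\begin{proof}
Let $M$ be a random $m\times p$ matrix such that $u^TMv$ is $\tau$-sub-Gaussian for all unit vectors $u$ and $v$. The unit sphere of $\reals^m$ has a $1/4$-net with at most $9^m$ points \citep[Lemma 5.2]{vershynin}, and likewise for $\reals^p$. Moving $u$ and $v$ to their nearest net points changes $u^TMv$ by at most $\|M\|/2$. So some pair of net points has $u^TMv\geq\|M\|/2$. The Chernoff bound $\Prob(u^TMv>t\tau)\leq e^{-t^2/2}$ and a union bound now give, for every $N\geq m+p$,
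\begin{equation}\label{eqn:net}
\Prob\bigl(\|M\|>6\tau\sqrt N\bigr)\leq9^Ne^{-9N/2}\leq e^{-2N}.
\end{equation}

First take $M=E$ and $N=n+d$. This is allowed because $u^TEv=\sum_ju_j\,v^T\xi_j$ is $\tau$-sub-Gaussian, by independence of the rows.

Next condition on $Q_i$ and write $Q_i=WW^T$ with $W^TW=I_r$. The law of $\xi_i$ is unchanged by this conditioning. So \eqref{eqn:net} applies to the $r\times1$ matrix $M=W^T\xi_i$, whose norm is $\|Q_i\xi_i\|$, with $N=r+\log n\geq r+1$.

The total failure probability is at most $e^{-2(n+d)}+n\cdot e^{-2r}n^{-2}\leq1/n$.
\end{proof}

\end{document}
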